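\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\rr{{\mathbb R}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\ff{{\mathbb F}}
\def\rk{\operatorname{rk}}
\def\Cl{\operatorname{Cl}}
\def\conv{\operatorname{conv}}
\def\Vol{\operatorname{Vol}}
\def\per{\operatorname{per}}

\begin{document}
\title[Quasismoothness in any characteristic]{Quasismooth complete
intersections in toric varieties in any characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, we determine when
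general members of monomial linear systems on a toric variety cut out a
quasismooth complete intersection, and we compute the dimension of the locus
where quasismoothness fails. In fake weighted projective spaces the criterion
becomes, under a mild hypothesis, a list of rank inequalities modulo $p$.
We also prove a Bertini theorem for monomial linear systems on $\pp^n$ with a
sharp bound on the characteristic.
\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be a toric variety over an algebraically closed field $K$ of
characteristic $p\geq 0$. Cox's construction presents $X$ as a quotient of an
open subset $\hat X$ of an affine space. Homogeneous polynomials
$f_1,\dots,f_s$ define a {\em quasismooth} complete intersection in $X$ if
their Jacobian matrix has rank $s$ at all their common zeros in $\hat X$.
One would like to read this property, for general $f_j$, from the monomials
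which they contain.

Over $\cc$ this was done in weighted projective spaces by Kreuzer and Skarke
\cite{KS} and Iano-Fletcher \cite{F}, and in any codimension by Pizzato, Sano
and Tasin \cite[Proposition 3.1]{PST}. Artebani, Comparin and Guilbot
\cite[Theorems 3.6 and 4.1]{ACG} solved the problem for hypersurfaces in any
complex toric variety. In \cite{ACG2} they passed to complete intersections by
the Cayley trick and made the case of codimension two explicit.
Their starting point is Bertini's theorem, which confines the singularities to
the base locus.

In positive characteristic Bertini's theorem fails, and so do these criteria.
For example, every curve $ax_1^3x_2+bx_2^3x_3+cx_3^3x_1=0$ with $abc\neq0$ is
smooth if $p=0$ and singular if $p=7$. Quasismoothness in characteristic $p$
is needed even in complex geometry, for instance in Okada's proof of stable
irrationality for Fano threefold hypersurfaces. For this purpose he gave
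sufficient conditions for weighted hypersurfaces \cite[Section 4]{O}.
We know of no earlier condition which is both necessary and sufficient.

Our main result, Theorem \ref{main}, is such a condition for every toric
variety, codimension and characteristic. It also gives the dimension of the
non-quasismooth locus. To the polytopes of \cite{ACG} one has to add simplices
whose vertices are exponents that become dependent modulo $p$. These are
organized in iterated circuits, a notion which Esterov \cite{E} introduced for
discriminants and which Checa and Kaihnsa \cite{CK} used to decide when a
vertically parametrized system is generically solvable.

The content of the sections is the following. Sections \ref{sec-pre} and
\ref{sec-qs} contain the background and the equations of the singular locus.
In section \ref{sec-pol} we prove the main theorem. In section \ref{sec-mat}
we restate it for the matrix of exponents, and we show that for no $p>0$ can it
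be replaced by a count of equations and variables. In section \ref{sec-wps} we
prove that such a count is nevertheless exact in fake weighted projective
spaces, as long as certain squarefree monomials are absent. This hypothesis is
removed in section \ref{sec-cy} for Calabi-Yau hypersurfaces of dimension at
least two. In section \ref{sec-app} we show that Bertini's theorem holds for
monomial linear systems of degree $d$ on $\pp^n$ if $p$ exceeds both $d$ and
$((d-1)^{n+1}+1)/d$, and we give examples attaining this bound.

\section{Preliminaries}\label{sec-pre}
Let $X$ be the toric variety of a fan $\Sigma$ whose primitive ray generators
$u_1,\dots,u_r$ span the ambient space. We write $[r]=\{1,\dots,r\}$ and view
the set $\sigma(1)$ of rays of a cone as a subset of $[r]$. The Cox ring
$K[x_1,\dots,x_r]$ is graded by $\Cl(X)$, see \cite[Chapter 5]{CLS}.
In any affine space with coordinates $x_i$, a set $I$ of indices defines the
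{\em stratum}
\[
T_I=\{x:\ x_i=0 \text{ if and only if } i\in I\}.
\]
We call $I\subseteq[r]$ {\em relevant} if $I\subseteq\sigma(1)$ for some
$\sigma\in\Sigma$. Then $\hat X\subseteq K^r$ is the union of the strata $T_I$
with $I$ relevant.

A {\em monomial linear system} is given by a finite non-empty set in $\nn^r$,
its {\em support}, consisting of exponents of monomials of the same degree.
Its members are the linear combinations of these monomials. The word
{\em general} refers to a dense open subset of the space of coefficients.
The fan and the support make sense over every field, so the same system can be
considered in different characteristics.

For a non-empty set $P\subset\rr^n$ let $U(P)$ be the linear span of the
differences of its points. A collection of non-empty polytopes
$P_1,\dots,P_\ell$, possibly with repetitions, is {\em independent} if
$\dim\sum_{j\in\gamma}U(P_j)\geq|\gamma|$ for all $\gamma\subseteq[\ell]$, and
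{\em dependent} otherwise. This agrees with \cite[Definition 3.1]{ACG}.
We will use Rado's theorem \cite{R}: one can pick linearly independent vectors,
one from each of the finite subsets $D_1,\dots,D_\ell$ of a vector space, if and
only if $\bigcup_{j\in\gamma}D_j$ has rank at least $|\gamma|$ for all $\gamma$.

\begin{definition}
Let $(v_e)_{e\in E}$ be a finite family spanning a $K$-vector space $V$ of
dimension $h$. An {\em iterated circuit} is a sequence $C=(C_1,\dots,C_t)$,
$t\geq0$, of subsets of $E$, each with at least two elements, such that
\begin{enumerate}
\item $(v_e)_{e\in C_j}$ is a minimal linearly dependent family modulo the
span of the $v_e$ with $e\in C_1\cup\dots\cup C_{j-1}$;
\item the $v_e$ with $e\in C_1\cup\dots\cup C_t$ span $V$.
\end{enumerate}
\end{definition}

The sets $C_j$ are then disjoint and $\sum_j(|C_j|-1)=h$. A family may have no
iterated circuit. If $h=0$, then the empty sequence is the only one.

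Suppose that exponents $a_e\in\zz^n$, $e\in E$, are also given. Put
$U(C)=\sum_jU(\{a_e:e\in C_j\})$, so that $\dim U(C)\leq h$.
For the next statement we refer to \cite[Section 3]{CK}, where generic
solvability is characterized by iterated circuits. We include a proof which
works in every characteristic. Its second half is the usual tropical argument,
compare \cite{DFS, T}.

\begin{proposition}\label{solv}
For general $c\in K^E$, the system
\begin{equation}\label{vert}
\sum_{e\in E}c_ex^{a_e}v_e=0
\end{equation}
has a solution in $T=(K^*)^n$ if there is an iterated circuit $C$ with
$\dim U(C)=h$, and has no solution in $T$ otherwise.
\end{proposition}

\begin{proof}
The pairs $(x,c)$ satisfying \eqref{vert} form a vector bundle $Z$ of rank
$|E|-h$ over $T$. We must show that the projection $\pi:Z\to K^E$ is dominant
if and only if $C$ exists.

Suppose that $C$ exists. Choose $e_j\in C_j$ and let
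$B_j=C_j\setminus\{e_j\}$. The vectors $v_b$, $b\in\bigcup B_j$, are a basis
of $V$. Put $c_e=\tau^j$ for $e\in C_j$, and $c_e=0$ for the remaining $e$.
For $b\in B_j$, the $v_b$-coordinate of \eqref{vert}, divided by $\tau^j$, is
\[
x^{a_b}+\mu_bx^{a_{e_j}}+\tau g_b(x,\tau)=0,
\]
where $g_b$ is regular on $T\times K$, and $\mu_b\neq0$ by the minimality of
$C_j$. These $h$ equations define a closed set $W\subseteq T\times K$.
The $h$ vectors $a_b-a_{e_j}$ are linearly independent, so they define a
surjective homomorphism $T\to(K^*)^h$. The set $W\cap\{\tau=0\}$ is one of its
fibers, hence is non-empty of dimension $n-h$. A component of $W$ meeting it
has dimension at least $n-h+1$. Therefore its dimension is exactly $n-h+1$ and
$\tau$ is not constant on it. A general point of this component gives a point
of $Z$ at which the fiber of $\pi$ has local dimension $n-h$. As $Z$ is
irreducible of dimension $n+|E|-h$, the map $\pi$ is dominant.

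Conversely, let $\pi$ be dominant. The field $K((\varepsilon^{\rr}))$ of Hahn
series is algebraically closed \cite{Mac}. Choose real numbers $\theta_e$
which are linearly independent over $\qq$. The elements
$c_e=\varepsilon^{\theta_e}$ are algebraically independent over $K$, so
\eqref{vert} has a solution $x$ whose coordinates are non-zero Hahn series.
If $\xi\in\rr^n$ is the vector of their orders, then $c_ex^{a_e}$ has order
$\omega(e)=\theta_e+\langle a_e,\xi\rangle$. Let $E_1,E_2,\dots$ be the level
sets of $\omega$ in increasing order, and let $V_i$ be the span of the $v_e$
with $e\in E_1\cup\dots\cup E_i$. Reduce \eqref{vert} modulo $V_{i-1}$ and take
the coefficient of $\varepsilon^{\omega(E_i)}$. This gives a linear relation
modulo $V_{i-1}$ among the $v_e$, $e\in E_i$, with all coefficients non-zero.

We construct $C$ step by step. Suppose that the sets chosen so far span a space
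$V'$ with $V_{i-1}\subseteq V'\subsetneq V_i$, and pick $e\in E_i$ with
$v_e\notin V'$. By the relation just found, $e$ belongs to a subset of $E_i$
which is minimal dependent modulo $V'$. It has at least two elements, and we
take it as the next set. The process ends with an iterated circuit such that
$\omega$ is constant on each $C_j$. Suppose that $\sum n_ea_e=0$, where the
$n_e$, $e\in\bigcup C_j$, are rational and have sum zero on each $C_j$. Then
$\sum n_e\theta_e=\sum n_e\omega(e)=0$, so all $n_e$ vanish.
Hence $\dim U(C)=\sum_j(|C_j|-1)=h$.
\end{proof}

\section{Quasismoothness}\label{sec-qs}
Let $\mathcal L=(\mathcal L_1,\dots,\mathcal L_s)$ be monomial linear systems
on $X$ with supports $A_1,\dots,A_s$. For a member $f=(f_1,\dots,f_s)$ of
$\mathcal L$ put
\[
S(f)=\{x\in K^r:\ f_1(x)=\dots=f_s(x)=0,\ \rk(\partial_if_j(x))<s\}.
\]

\begin{definition}
We say that $\mathcal L$ is {\em quasismooth} if $S(f)\cap\hat X=\emptyset$ for
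general $f$. Equivalently, the subscheme of $\hat X$ defined by $f$ is smooth of
codimension $s$ at each of its points.
\end{definition}

\begin{lemma}\label{cones}
If $S(f)$ meets $\hat X$, then it meets $T_{\sigma(1)}$ for some
$\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
Let $x\in S(f)\cap T_I$ with $I$ relevant, and let $\sigma$ be the smallest cone
with $I\subseteq\sigma(1)$. The vector $\sum_{i\in I}u_i$ is in the relative
interior of $\sigma$, so it is a positive rational combination of all the
generators of $\sigma$. This gives an integral relation $\sum b_iu_i=0$ with
$b_i>0$ for $i\in\sigma(1)\setminus I$ and $b_i=0$ for $i\notin\sigma(1)$.
The action $x\mapsto(\tau^{b_i}x_i)_i$ rescales each $f_j$, hence preserves the
closed set $S(f)$. The limit of the orbit of $x$ as $\tau\to0$ lies in
$T_{\sigma(1)}$.
\end{proof}

As in \cite{Mav, ACG2} we use the Cayley polynomial
\[
F=y_1f_1+\dots+y_sf_s=\sum_{m\in A}c_mz^m,\qquad
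A=\bigcup_{j=1}^sA_j\times\{e_j\}\subset\nn^{r+s},
\]
in the variables $z=(x,y)$. Clearly $x\in S(f)$ if and only if
$(x,y)\in S(F)$ for some $y\neq0$. We call $I\subseteq[r+s]$ {\em admissible}
if $I\cap[r]$ is relevant and $I$ does not contain all of $r+1,\dots,r+s$.
Thus $S(f)\cap\hat X$ is the union of the projections of the sets
$S(F)\cap T_I$ with $I$ admissible. If $s=1$, the variable $y_1$ plays no role
and we identify $A$ with $A_1$.

For $I\subseteq[r+s]$ and $i\in I$ define
\begin{align*}
A_I^0&=\{m\in A:\ m_l=0\text{ for all }l\in I\},\\
A_I^i&=\{m\in A:\ m_i=1,\ m_l=0\text{ for all }l\in I\setminus\{i\}\}.
\end{align*}
Let $I^+=\{i\in I:A_I^i\neq\emptyset\}$ and $k_I=|I^+|$. Write $\bar m$ for the
image of $m$ in $K^{r+s}$, and let $h_I$ be the rank of the vectors
$(1,\bar m)$, $m\in A_I^0$. On $T_I$, the vanishing of $F$ and of
$z_i\partial_iF$ for $i\notin I$ reads
\begin{equation}\label{tan}
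\sum_{m\in A_I^0}c_mz^m(1,\bar m)=0.
\end{equation}
The vanishing of the other derivatives reads
\begin{equation}\label{nor}
\sum_{m\in A_I^i}c_mz^{m-e_i}=0,\qquad i\in I^+.
\end{equation}

\section{In terms of polytopes}\label{sec-pol}
For $i\in I^+$ let $\Delta_I^i=\conv(A_I^i)$. When $s=1$ and
$A_I^0=\emptyset$, these are translates of the polytopes used in \cite{ACG}.
For $\gamma\subseteq I^+$ put $U_\gamma=\sum_{i\in\gamma}U(\Delta_I^i)$.

\begin{definition}
An {\em iterated $p$-circuit} of $A_I^0$ is an iterated circuit
$C=(C_1,\dots,C_t)$ of the family $(1,\bar m)$, $m\in A_I^0$. We denote by
$\Delta(I,C)$ the collection formed by the polytopes $\Delta_I^i$, $i\in I^+$,
and by $|C_j|-1$ copies of $\conv(C_j)$ for each $j$.
\end{definition}

The characteristic enters only through the choice of $C$. The polytopes and the
space $U(C)=\sum_jU(C_j)$ are taken in $\rr^{r+s}$.

\begin{lemma}\label{ind}
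The collection $\Delta(I,C)$ is independent if and only if
\begin{equation}\label{ineq}
\dim(U(C)+U_\gamma)\geq h_I+|\gamma|
\end{equation}
for all $\gamma\subseteq I^+$, including $\gamma=\emptyset$.
\end{lemma}

\begin{proof}
These are the conditions for the subcollections which contain all copies of all
the $\conv(C_j)$. Deleting all $|C_j|-1$ copies of $\conv(C_j)$ lowers the
dimension by at most $|C_j|-1$, and deleting only some of them does not lower
it. Hence the other conditions follow.
\end{proof}

Let $R_I\subseteq\rr^{r+s}$ be the span of the $e_i$ with
$i\in[r]\setminus I$, and put
\[
\delta(I,C)=\min_{\gamma\subseteq I^+}
\bigl(\dim(R_I+U(C)+U_\gamma)-h_I-|\gamma|\bigr).
\]
If $s=1$, then $U(C)+U_\gamma\subseteq R_I$ and
$\delta(I,C)=r-|I|-h_I-k_I$.

\begin{theorem}\label{main}
Let $\mathcal L=(\mathcal L_1,\dots,\mathcal L_s)$ be monomial linear systems
on a toric variety $X$ over an algebraically closed field of characteristic
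$p\geq0$, and let $f$ be a general member.
\begin{enumerate}
\item $S(F)$ meets $T_I$ if and only if $\Delta(I,C)$ is independent for some
iterated $p$-circuit $C$ of $A_I^0$.
\item $\mathcal L$ is quasismooth if and only if $\Delta(I,C)$ is dependent for
every admissible $I$ and every iterated $p$-circuit $C$ of $A_I^0$. It suffices
to consider those $I$ for which $I\cap[r]=\sigma(1)$ with $\sigma\in\Sigma$.
\item If $\mathcal L$ is not quasismooth, then $\dim(S(f)\cap\hat X)$ is the
maximum of $\delta(I,C)$ over the pairs with $I$ admissible and $\Delta(I,C)$
independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $I$ and an integer $\delta\geq0$. The projection $Y_I$ of $S(F)\cap T_I$ to
the space with coordinates $x_i$, $i\in[r]\setminus I$, is constructible.
Thus it is non-empty of dimension at least $\delta$ if and only if it meets the
intersection of $\delta$ general affine hyperplanes. For general $f$, this
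happens if and only if the system formed by \eqref{tan}, \eqref{nor} and
$\delta$ affine linear equations in these $x_i$ is solvable in $T_I$ for
general values of all its coefficients.

Different groups of equations involve disjoint sets of coefficients, so this
system has the form \eqref{vert}. The set $E$ is the disjoint union of $A_I^0$
and of $k_I+\delta$ further blocks: the sets $A_I^i$, $i\in I^+$, and $\delta$
copies of $\{0\}\cup\{e_i:i\in[r]\setminus I\}$. The space $V$ is the direct
sum of the span of the $(1,\bar m)$, $m\in A_I^0$, and of one line for each
further block. On each further block $v_e$ is a fixed generator of the
corresponding line. In particular $\dim V=h_I+k_I+\delta$.

Modulo a subspace compatible with this direct sum, a minimal dependent family
lies in a single block. By induction, the iterated circuits of $E$ are thus
obtained by interleaving an iterated $p$-circuit $C$ of $A_I^0$ with one pair of
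elements from each further block. By Proposition \ref{solv}, the system is
solvable if and only if these can be chosen so that $\dim U(C)=h_I$ and the
differences of the pairs are linearly independent modulo $U(C)$.

Apply Rado's theorem in $\rr^{r+s}/U(C)$. For a given $C$, the requirement holds
for some choice of pairs if and only if, for all $\gamma\subseteq I^+$, we have
both \eqref{ineq} and
\[
\dim(R_I+U(C)+U_\gamma)\geq h_I+|\gamma|+\delta .
\]
By Lemma \ref{ind}, $Y_I$ is therefore non-empty of dimension at least $\delta$
if and only if there is $C$ with $\Delta(I,C)$ independent and
$\delta(I,C)\geq\delta$. For $\delta=0$ the last inequality follows from
\eqref{ineq}, which proves (1). Taking the union over all admissible $I$ and
using Lemma \ref{cones} gives (2) and (3).
\end{proof}

We call a prime $p$ {\em exceptional} for $\mathcal L$ if some subset of $A$ is
affinely independent over $\qq$ and affinely dependent modulo $p$. We denote by
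$\Vol$ the normalized volume of a lattice polytope in its affine span.

\begin{corollary}\label{compare}
With the previous notation, the following hold.
\begin{enumerate}
\item If $p$ is zero or is not exceptional, then for general $f$ the set $S(F)$
meets only strata with $A_I^0=\emptyset$. In this case $\mathcal L$ is
quasismooth if and only if $(\Delta_I^i)_{i\in I^+}$ is dependent for all
admissible $I$ with $A_I^0=\emptyset$, and $\dim(S(f)\cap\hat X)$ is the same as
in characteristic zero.
\item If $\mathcal L$ is quasismooth in some characteristic, then it is
quasismooth in characteristic zero.
\item Every exceptional prime is at most $\Vol(\conv A)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $A_I^0=\emptyset$, then $C$ is empty and neither $\Delta(I,C)$ nor
$\delta(I,C)$ depends on $p$. If $A_I^0\neq\emptyset$ and $\Delta(I,C)$ is
independent, then $C_1$ is affinely dependent over $K$ while
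$\dim\conv(C_1)=|C_1|-1$. Hence $p$ is exceptional. This proves (1) and (2).

Let $B\subseteq A$ be affinely independent over $\qq$. The differences of its
points generate a lattice of index $\Vol(\conv B)$ in its saturation. If $B$ is
affinely dependent modulo $p$, then $p$ divides this index. Completing $B$ to a
maximal affinely independent subset of $A$ multiplies the volume by a positive
integer, which gives (3).
\end{proof}

For $s=1$ and $K=\cc$, part (1) and Lemma \ref{cones} recover
\cite[Theorem 3.6]{ACG}.

\begin{example}
For $x_1^3x_2,\ x_2^3x_3,\ x_3^3x_1$ and $p=7$, the vectors $(1,\bar m)$ satisfy
a unique relation, with coefficients $1,2,4$. Thus $C=(A)$ is an iterated
$7$-circuit, and $\Delta(\emptyset,C)$ consists of two copies of a triangle.
This collection is independent, so the general curve is singular in the torus.
\end{example}

\begin{example}
Over $\cc$ quasismoothness depends only on the Newton polytope
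\cite[Corollary 3.11]{ACG}. This is false for $p>0$. The system generated by
$x_1^p,x_2^p,x_3^p$ has the same polytope as the complete system of plane curves
of degree $p$, and all its members are non-reduced.
\end{example}

\section{In terms of the matrix of exponents}\label{sec-mat}
Let $C=(C_1,\dots,C_t)$ be an iterated $p$-circuit of $A_I^0$, let
$|C|=\sum_j|C_j|$ and let $\gamma\subseteq I^+$. Take the matrix whose rows are
the exponents in the sets $C_1,\dots,C_t$ and $A_I^i$, $i\in\gamma$. Append $t$
columns, the $j$-th being the indicator function of $C_j$, and call the result
$M_{C,\gamma}$.

\begin{theorem}\label{matrix}
$\mathcal L$ is quasismooth if and only if for every admissible $I$ and every
iterated $p$-circuit $C$ of $A_I^0$ there is a subset $\gamma\subseteq I^+$,
possibly empty, with
\[
\rk_{\qq}M_{C,\gamma}<|C|+2|\gamma|.
\]
\end{theorem}

\begin{proof}
The rows come in $t+|\gamma|$ groups. Choose one row in each group and subtract
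it from the other rows of that group. In the appended columns and those indexed
by $\gamma$, the chosen rows form a permutation matrix and the other rows become
zero. The latter span $U(C)+U_\gamma$, so
$\rk_\qq M_{C,\gamma}=t+|\gamma|+\dim(U(C)+U_\gamma)$. Since $|C|=h_I+t$, the
stated inequality is the negation of \eqref{ineq}. Now apply Lemma \ref{ind} and
Theorem \ref{main}.
\end{proof}

For empty $C$ this is the inequality of \cite[Theorem 4.1]{ACG}.
It is natural to ask whether iterated circuits can be avoided. Say that a
stratum is {\em overdetermined} if there are linearly independent linear
combinations of the equations \eqref{tan} whose Newton polytopes, together with
the $\Delta_I^i$, form a dependent collection. In characteristic zero every
admissible stratum of a quasismooth system is overdetermined. Indeed, if
$A_I^0\neq\emptyset$, then \eqref{tan} consists of $\dim\conv(A_I^0)+1$
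independent equations. This fails in every positive characteristic.

\begin{proposition}\label{net}
Let $p>0$. Take variables $x_P$ indexed by the points
$P=(P_1,P_2,P_3)\in\ff_p^3$ with $P_1+P_2+P_3=0$, and consider the system
generated by the $3p$ monomials
\[
\mu_{l,i}=\prod_{P_l=i}x_P,\qquad l\in\{1,2,3\},\ i\in\ff_p .
\]
If $p=2$, add a variable $u$ and the monomial $u^2$. The general member is
smooth on the toric variety obtained from projective space by removing the
orbits of codimension at least two, and for $p=2$ it is smooth in $\pp^4$.
However, the stratum $T_\emptyset$ is not overdetermined.
\end{proposition}

\begin{proof}
Over any field, consider the equations
\begin{equation}\label{cauchy}
w_{1,i}+w_{2,j}+w_{3,k}=0\qquad(i+j+k=0).
\end{equation}
They force all differences $w_{l,i+1}-w_{l,i}$ to be equal. Hence their
solutions are $w_{l,i}=\alpha_l+i\beta$, where
$\alpha_1+\alpha_2+\alpha_3=0$ and $p\beta=0$.

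Let $x$ be a singular point of a member $f$, and let
$w_{l,i}=c_{l,i}\mu_{l,i}(x)$ be the values of its terms. The equations
$x_P\partial_Pf=0$ are \eqref{cauchy}. Let $O=(0,0,0)$ and let $w'_l$ be the
value of the polynomial $c_{l,0}\mu_{l,0}/x_O$. Then $\alpha_l=x_Ow'_l$ and
$\sum_lw'_l=\partial_Of(x)=0$. With $\Gamma_l=\prod_ic_{l,i}$ we get
\[
\Gamma_l\prod_{P\neq O}x_P=w'_l\prod_{i\neq0}(\alpha_l+i\beta)
=x_O^{p-1}(w'_l)^p-\beta^{p-1}w'_l .
\]
Summing over $l$ gives $(\Gamma_1+\Gamma_2+\Gamma_3)\prod_{P\neq O}x_P=0$.
By translation the same holds with any point in place of $O$. So for general $f$
at least two of the $x_P$ vanish. If $p=2$, the derivatives $\partial_Pf$ are
linear forms whose matrix is alternating with Pfaffian
$\Gamma_1+\Gamma_2+\Gamma_3$. Then all $x_P$ vanish, and so does $u$.

Let $H$ be the space of $K$-linear relations among the vectors $(1,\bar m)$,
$m\in A$. It is the three-dimensional space of solutions of \eqref{cauchy}.
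Indeed, the sum of all $w_{l,i}$ is zero for odd $p$, while for $p=2$ it forces
the coefficient of the vector attached to $u^2$ to be $\beta$. The coordinates
$w_m$, $m\in A$, are non-zero and pairwise non-proportional linear forms on $H$.
The linear combinations of the equations \eqref{tan} are the polynomials
$\sum\lambda_mc_mx^m$ such that $\sum\lambda_mw_m=0$ on $H$.

Take $\ell$ independent combinations. Merging their supports whenever they
intersect, we get disjoint sets $S_1,\dots,S_q\subseteq A$. The forms $w_m$,
$m\in S_j$, have some rank $\rho_j\geq2$, and
$\ell\leq\sum_j(|S_j|-\rho_j)$. The sum of the $\ell$ Newton polytopes has
dimension $\sum_j(|S_j|-1)-\nu$. Here $\nu$ is the dimension of the space of
real relations $\sum b_mm=0$ which are supported in $\bigcup S_j$ and have sum
zero on each $S_j$. It remains to prove that $\nu\leq\sum_j(\rho_j-1)$.

A real relation is a solution of \eqref{cauchy} with $\beta=0$, so $\nu\leq2$.
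If $\nu>0$, then $\bigcup S_j$ contains all the $\mu_{l,i}$ for two values
of $l$, and the corresponding forms have rank three. Then either $q\geq2$ or
$\rho_1=3$, and in both cases $\sum_j(\rho_j-1)\geq2$.
\end{proof}

For odd $p$ we do not know a quasismooth example of this kind on a complete
toric variety.

\section{The case of fake weighted projective spaces}\label{sec-wps}
Let $X$ be a fake weighted projective space, that is, a complete toric variety
of dimension $r-1$. Then $\hat X=K^r\setminus\{0\}$, and there is a relation
$\sum q_iu_i=0$ with positive integers $q_i$ of greatest common divisor one.
Homogeneous polynomials are weighted homogeneous for the weights $q_i$, and from
now on degrees refer to these weights.

\begin{definition}
A monomial of a linear system is {\em isolated} if it is squarefree and every
other monomial of the system which involves only its variables is a $p$-th
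power. For $p=0$ we require that there be no such other monomial.
\end{definition}

For $I\subsetneq[r]$ define $A_{j,I}^0,A_{j,I}^i\subseteq A_j$ as in section
\ref{sec-qs}, and let $l_I$ be the number of $j$ with
$A_{j,I}^0\neq\emptyset$. Let $W_{j,I}\subseteq K^r$ be the span of the vectors
$\bar m-\bar m'$ with $m,m'\in A_{j,I}^0$, and of the $e_i$ with $i\in I$ and
$A_{j,I}^i\neq\emptyset$. Put
\[
\kappa_I=l_I+\max\Bigl\{0,\ \min_{\emptyset\neq J\subseteq[s]}
\Bigl(\dim\sum_{j\in J}W_{j,I}-|J|+1\Bigr)\Bigr\}.
\]
For $s=1$ this is simply $\kappa_I=h_I+k_I$.

The first part of the next theorem is a count of jets, as in
\cite[Section 4]{O}. The main point is the converse, whose proof is inspired by
the generalized principal ideal theorem of Eisenbud and Evans \cite{EE}.

\begin{theorem}\label{wps}
Let $\mathcal L=(\mathcal L_1,\dots,\mathcal L_s)$ be monomial linear systems on
a fake weighted projective space, in any characteristic. If
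\begin{equation}\label{rank}
\kappa_I\geq r-|I|\qquad\text{for all }I\subsetneq[r],
\end{equation}
then $\mathcal L$ is quasismooth. If \eqref{rank} fails and no $\mathcal L_j$
has an isolated monomial, then no member of $\mathcal L$ is quasismooth, and
$\dim S(f)=\max_I(r-|I|-\kappa_I)$ for general $f$.
\end{theorem}

\begin{proof}
Fix $I$, and write $W_j=W_{j,I}$ and $W_J=\sum_{j\in J}W_j$. Let
$V_j\subseteq K\oplus K^r$ be the span of the vectors occurring in
\begin{equation}\label{jet}
\phi_j(x)=\sum_{m\in A_{j,I}^0}c_mx^m(1,\bar m)
+\sum_{i\in I}\sum_{m\in A_{j,I}^i}c_mx^{m-e_i}(0,e_i),
\end{equation}
where the $c_m$ are the coefficients of $f_j$. For $x\in T_I$, the vector
$\phi_j(x)$ is obtained from $(f_j(x),df_j(x))$ by multiplying
$\partial_if_j(x)$ by $x_i$ for each $i\notin I$. Let
$\mathcal Y\subseteq(K\oplus K^r)^s$ be the closed set of linearly dependent
$s$-tuples of vectors in $0\oplus K^r$. Put $V=\bigoplus V_j$ and
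$Y=\mathcal Y\cap V$. A point $x\in T_I$ is in $S(f)$ if and only if
$(\phi_j(x))_j\in Y$.

We claim that $Y$ has codimension $\kappa_I$ in $V$. Since
$V_j\cap(0\oplus K^r)=W_j$, the set $Y$ lies in $\bigoplus W_j$, which has
codimension $l_I$. It is the union over all $J\neq\emptyset$ and $y\in(K^*)^J$
of the subspaces $\{\sum_{j\in J}y_jw_j=0\}$. Such a subspace has codimension
$\dim W_J$ in $\bigoplus W_j$ and depends on $y$ only up to a scalar. Hence $Y$
has codimension at least $\kappa_I$ in $V$. On the other hand, $Y$ contains the
locus where the $w_j$, $j\in J$, are dependent in $W_J$. This is a non-empty
determinantal locus, so its codimension in $\bigoplus W_j$ is at most
$\max\{0,\dim W_J-|J|+1\}$. The claim follows.

For fixed $x\in T_I$ the map $f\mapsto(\phi_j(x))_j$ is linear and onto $V$.
Counting the dimension of the set of pairs $(x,f)$ with $x\in S(f)\cap T_I$, we
find for general $f$
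\[
\dim(S(f)\cap T_I)\leq r-|I|-\kappa_I .
\]
The set $S(f)\cap T_I$ is a union of one-dimensional orbits of $K^*$, so it is
empty if $\kappa_I\geq r-|I|$. This proves the first statement and the upper
bound for $\dim S(f)$.

Assume now that there are no isolated monomials and that $\kappa_I<r-|I|$.
We must prove that $\dim S(f)\geq r-|I|-\kappa_I$ for every $f$. For
$v=(v_0,\dots,v_r)$ let $x^{[v]}$ be the product of the $x_i$ with
$i\in[r]\setminus I$ and $v_i\neq0$. We first rewrite \eqref{jet} as
\begin{equation}\label{split}
\phi_j(x)=\sum_\alpha g_{j\alpha}(x)\,x^{[v_{j\alpha}]}\,v_{j\alpha},
\end{equation}
where the $v_{j\alpha}$ span $V_j$ and the $g_{j\alpha}$ are polynomials in the
$x_i$, $i\notin I$, which vanish at the origin.

The terms with $m\in A_{j,I}^i$ already have this form, because a monomial
$x^m=x_i$ would be isolated. So do the terms with $m\in A_{j,I}^0$ and $x^m$ not
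squarefree. Let $m\in A_{j,I}^0$ with $x^m$ squarefree. As it is not isolated,
there is another monomial $x^{m'}$ of $\mathcal L_j$, involving only variables of
$x^m$, with $\bar m'_i\neq0$ for some $i$. Then $m'\in A_{j,I}^0$, and $x^{m'}$
misses a variable of $x^m$ because the degrees are equal. Write
$(1,\bar m)=v+v'$ with $v=(1,\bar m')/\bar m'_i$, so that $v'_i=0$. Both
$x^{[v]}$ and $x^{[v']}$ are proper divisors of $x^m$. This gives \eqref{split}.

Let $D\cong K^{r-|I|}$ be the closure of $T_I$, and let $B$ be an affine space
with coordinates $b_{j\alpha}$. Define
\[
\psi_j(x,b)=\sum_\alpha b_{j\alpha}\,x^{[v_{j\alpha}]}\,v_{j\alpha}.
\]
Choose a component $Y_0$ of $Y$ of codimension $\kappa_I$. It is a cone, so it
contains $0$. Let $Z$ be the closure in $D\times B$ of
\[
\{(x,b)\in T_I\times B:\ (\psi_j(x,b))_j\in Y_0\}.
\]
After rescaling the $b_{j\alpha}$ by monomials, this set is the product of $T_I$
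and the preimage of $Y_0$ under a linear surjection. Thus $Z$ is irreducible of
codimension $\kappa_I$. It contains $T_I\times\{0\}$, hence the origin. The graph
$G=\{b_{j\alpha}=g_{j\alpha}(x)\}$ also contains the origin. Since $D\times B$ is
an affine space, it follows that
\[
\dim(Z\cap G)\geq r-|I|-\kappa_I .
\]

Finally, let $\Psi_j$ be obtained from $\psi_j$ by dividing its $i$-th coordinate
by $x_i$ for each $i\in[r]\setminus I$. By the definition of $x^{[v]}$, this is
a polynomial map on $D\times B$. The tuple $(\Psi_j)_j$ lies in $\mathcal Y$ on a
dense subset of $Z$, hence on all of $Z$. On $G$ we have
$\Psi_j=(f_j,df_j)$, since this holds over $T_I$. Therefore the projection to
$D$ embeds $Z\cap G$ in $S(f)$.
\end{proof}

\begin{example}\label{hesse}
The hypothesis on isolated monomials cannot be dropped. For $p=3$ the system
generated by $x_1^3,x_2^3,x_3^3,x_1x_2x_3$ has smooth general member, since the
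partial derivatives vanish together only at the coordinate points. However
$\kappa_\emptyset=2$. Here $x_1x_2x_3$ is isolated.
\end{example}

A system is of {\em Delsarte type} if it has exactly $r$ monomials. In
characteristic zero the quasismooth ones are described by sums of Fermat, chain
and loop polynomials, see \cite{KS} and \cite[Corollary 5.5]{ACG}.

\begin{corollary}\label{delsarte}
Let $\mathcal L$ be a system of Delsarte type and degree $d$ on a fake weighted
projective space, with matrix of exponents $M$ and no squarefree monomial.
Then $\mathcal L$ is quasismooth in characteristic $p>0$ if and only if it is
quasismooth in characteristic zero and $p$ does not divide the integer
$\det(M)/d$.
\end{corollary}

\begin{proof}
The $r\times(r+1)$ matrix with rows $(1,m)$ annihilates the primitive vector
$(-d,q_1,\dots,q_r)$. Its signed maximal minors thus form an integer multiple of
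this vector, and their greatest common divisor is $|\det M|/d$. If $p$ divides
this number, then $h_\emptyset<r$ and Theorem \ref{wps} shows that $\mathcal L$
is not quasismooth. Otherwise $p$ is not exceptional, and Corollary
\ref{compare} applies.
\end{proof}

\section{Calabi-Yau hypersurfaces}\label{sec-cy}
Anticanonical hypersurfaces have degree $q_1+\dots+q_r$. From this degree on,
isolated monomials cause no exceptions to the rank criterion, apart from
low-dimensional cases such as Example \ref{hesse}.

\begin{theorem}
Let $\mathcal L$ be a monomial linear system of degree at least $q_1+\dots+q_r$
on a fake weighted projective space of dimension at least three, in any
characteristic. Then $\mathcal L$ is quasismooth if and only if
$h_I+k_I\geq r-|I|$ for all $I\subsetneq[r]$.
\end{theorem}

\begin{proof}
By Theorem \ref{wps} it suffices to show that $\mathcal L$ is not quasismooth if
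it has an isolated monomial. This monomial can only be $x_1\cdots x_r$. Every
member then has the form $cx_1\cdots x_r+g^p$ with $g(0)=0$, where the second
term is absent if $p=0$. It is singular along $\{x_1=x_2=g=0\}$, which has
dimension at least $r-3\geq1$.
\end{proof}

Over $\cc$, transposing the matrix of exponents preserves quasismoothness
\cite[Proposition 6.2]{ACG}, a fact which underlies Berglund-H\"ubsch-Krawitz
duality. In positive characteristic it does not.

\begin{example}
The quintic system generated by
$x_1^4x_2,\ x_2^4x_3,\ x_3^4x_4,\ x_4^4x_5,\ x_5^5$ has $\det M=1280$.
Its transpose is generated by
$x_1^4,\ x_1x_2^4,\ x_2x_3^4,\ x_3x_4^4,\ x_4x_5^5$ and has degree $256$ on
$\pp(64,48,52,51,41)$. Both are of chain type. By Corollary \ref{delsarte}, the
first is quasismooth exactly when $p\neq2$, and the second exactly when
$p\neq5$.
\end{example}

\section{An application to Bertini's theorem}\label{sec-app}
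For systems of degree $d$ on $\pp^n$, Corollary \ref{compare} bounds the
exceptional primes by $d^n$. We now improve this to a bound which is attained.

\begin{theorem}
Let $\mathcal L$ be a monomial linear system of degree $d\geq1$ on $\pp^n$ in
characteristic
\[
p>\max\Bigl\{d,\ \frac{(d-1)^{n+1}+1}{d}\Bigr\}.
\]
Then the general member of $\mathcal L$ is smooth outside the base locus, and
its singular locus has the same dimension as in characteristic zero.
\end{theorem}

\begin{proof}
By Corollary \ref{compare} it is enough to show that $p$ is not exceptional.
Otherwise there are $b\leq n+1$ exponents which are linearly independent over
$\qq$ and dependent modulo $p$. In the matrix with these rows, choose $b-1$
columns which, together with the sum of all columns, form a basis of $\qq^b$.
Replace the other columns by their sum. We obtain a square matrix $B$ with
non-negative integer entries and row sums $d$, such that $\det B$ is a non-zero
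multiple of $p$.

After permuting the rows, the diagonal of $B$ is positive. Then $B-\mathrm{Id}$
is the adjacency matrix of a directed graph, possibly with loops and multiple
edges. The determinant of $B$ is the product of the determinants of the
principal blocks given by the strongly connected components. Let $B'$ be a block
with $p\mid\det B'$. Its size $b'$ is at least two because $p>d$. Its row sums
$d_i$ satisfy $2\leq d_i\leq d$, and
\[
|\det B'|\leq\per B'\leq1+\prod_{i=1}^{b'}(d_i-1).
\]
The bound on the permanent is from \cite{DEHS}, and can be seen as follows.
The permanent counts the sets of vertex-disjoint directed cycles in the
component, including the empty set. The product counts the ways to choose one
outgoing edge at each vertex. A non-empty set of disjoint cycles extends to such
a choice with no other cycles: at each remaining vertex, take the first edge of
a shortest path to the given cycles.

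If all $d_i$ equal $d$, then $d$ divides $\det B'$, and so
$pd\leq1+(d-1)^{n+1}$. Otherwise $B'\neq B$, so that $2\leq b'\leq n$ and
\[
pd\leq d+d(d-2)(d-1)^{n-1}=d+(d-1)^{n+1}-(d-1)^{n-1}\leq1+(d-1)^{n+1}.
\]
Both cases contradict the assumption on $p$.
\end{proof}

\begin{example}
If $p=d$, the conclusion fails for the system generated by the $x_i^d$.
Now let $n\geq2$ be even and $d\geq3$, and consider the loop
\[
x_1^{d-1}x_2,\ x_2^{d-1}x_3,\ \dots,\ x_{n+1}^{d-1}x_1 ,
\]
which is quasismooth in characteristic zero and has
$\det M=(d-1)^{n+1}+1$. By Corollary \ref{delsarte} its general member is
singular whenever $p$ divides $\det(M)/d$. By Theorem \ref{main}(1) the singular
points lie outside the base locus, since the condition on strata with
$A_I^0=\emptyset$ does not depend on $p$. Thus the bound is attained whenever
$\det(M)/d$ is prime, for instance for
\[
(n,d,p)=(2,4,7),\ (2,5,13),\ (4,3,11),\ (4,4,61),\ (6,3,43).
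\]
\end{example}

\end{document}
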